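\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CTP}{CTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\Opt}{Opt}

\title{Facets of Binary Cyclic Transversal Polytopes\\ Beyond Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

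\begin{document}
\maketitle

\begin{abstract}
Frede, Kaibel, and Merkert showed that lifted odd-set inequalities describe cyclic transversal polytopes of rank at most two, but not those of rank three. We give a complete linear description in rank three, for every length. It needs exactly two further classes of inequalities. For every rank $d\ge3$ we prove that the nontrivial facets of all longer full cyclic transversal polytopes arise by a simple padding operation from those of the one of length $2^{d-1}-1$, and that this length is best possible. We also show that the number of classes of facets is at least doubly exponential in the rank, and that the hierarchy of rank relaxations is strict from level two on.
\end{abstract}

\section{Introduction}

This paper is about linear descriptions of the following polytopes, which were introduced by Frede, Kaibel, and Merkert~\cite{FKM}.

\begin{definition}
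Let $\B=(\B(1),\dots,\B(n))$ be a \emph{block configuration}, that is, a sequence of non-empty subsets of $\F^d$. Its \emph{length} is $n$, and its \emph{rank} is the dimension of the span of the blocks. A \emph{transversal} $\xi$ picks an element $\xi(i)$ from each block $\B(i)$, and it is \emph{cyclic} if these elements sum to zero. Its incidence vector has $x^i_\omega=1$ for $\omega=\xi(i)$ and $x^i_\omega=0$ for the other $\omega\in\B(i)$. The incidence vectors of the cyclic transversals have as their convex hull the \emph{cyclic transversal polytope} $\CTP(\B)$. It is contained in
\[
 \TP(\B)\coloneqq\Big\{x\ge0:\sum_{\omega\in\B(i)}x^i_\omega=1\text{ for all }i\in[n]\Big\},
\]
whose equations are the \emph{transversal equations}. If all blocks equal $\F^d$, we write $\CTP(d,n)$ and $\TP(d,n)$ and call $\CTP(d,n)$ \emph{full}.
\end{definition}

Cut, stable set, and matching polytopes all belong to this class. The main theorem of~\cite{FKM}, Theorem~5.3 there, states that in rank two $\CTP(\B)$ is cut out of $\TP(\B)$ by the \emph{lifted odd-set (LOS) inequalities}
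\begin{equation}\tag{LOS}\label{eq:los}
 \sum_{i\in I}\ \sum_{\omega:\,\eta^T\omega=0}x^i_\omega+\sum_{i\notin I}\ \sum_{\omega:\,\eta^T\omega=1}x^i_\omega\ge1
 \qquad(\eta\ne0,\ I\subseteq[n],\ |I|\text{ odd}).
\end{equation}
Proposition~5.4 of the same paper exhibits a valid inequality in rank three that does not follow from these.

The full polytopes, and their analogues for other finite abelian groups, also occur in phylogenetics and in linear programming decoding. Rank one is the parity polytope, described by Jeroslow~\cite{Jer}. The description of $\CTP(2,n)$ was first obtained by Mauhar, Rusinko, and Vernon~\cite{MRV}, who ask for descriptions for other groups. The LOS relaxation is used for decoding over $\mathbb F_{2^d}$, see~\cite{LD}. The group $\mathbb Z_3$ is settled in~\cite{RH,DV}, and~\cite{RH} has conjectures for $\mathbb Z_5$ and $\mathbb Z_7$. We know of no earlier complete description, valid for all lengths, for a group with more than four elements.

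Our first main result is such a description for $\F^3$, and hence for all block configurations of rank three (Section~\ref{sec:three}). It consists of the LOS inequalities and two other kinds of \emph{transport inequalities} (Section~\ref{sec:ineq}), one of which is the inequality of~\cite[Prop.~5.4]{FKM}. Our second main result concerns every rank $d\ge3$: the single polytope $\CTP(d,2^{d-1}-1)$ contains all types of facets that occur in rank $d$, and no shorter one does (Section~\ref{sec:all}). It also turns out that three is the last rank in which transport inequalities suffice. Consequences for the relaxation hierarchy of~\cite{FKM} are drawn in Section~\ref{sec:relax}.

The dissertation~\cite{Frede} contains further material on these polytopes, but we were not able to consult it. We recall the facet numbers $2740$ of $\CTP(3,3)$ and $35928$ of $\CTP(3,4)$ as computer results from that source, and they helped us to guess the description. We therefore do not claim the lists of facets for these two lengths as new. None of our proofs relies on a computation.

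\section{Fundamental properties of facets}\label{sec:basic}

Throughout, $n\ge3$ and $G\coloneqq\F^d$. For $y,g\in\R^G$ and $S\subseteq G$ we put $y(S)\coloneqq\sum_{\omega\in S}y_\omega$ and $\ip gy\coloneqq\sum_\omega g(\omega)y_\omega$, and $\one_S$ is the indicator function of $S$. We write $(c,\beta)$ for the inequality
\[
 \sum_{i=1}^n\ip{c^i}{x^i}\ge\beta .
\]
A cyclic transversal is \emph{tight} if it satisfies the inequality with equality.

\begin{definition}
Let $\B$ be a block configuration of length $n$ in $\F^d$, and let $\varphi:\F^d\to\F^r$ be linear. The \emph{$\varphi$-lifting} to $\B$ of an inequality $(c,\beta)$ for $\CTP(r,n)$ has coefficient $c^i(\varphi(\omega))$ at $x^i_\omega$ and right-hand side $\beta$. The relaxation $\RP_\varphi(\B)$ consists of the points of $\TP(\B)$ that satisfy the $\varphi$-liftings of all inequalities valid for $\CTP(r,n)$.
\end{definition}

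\begin{remark}\label{rem:known}
We use the following facts from~\cite[Thm.~4.4 and Rems.~2.7, 2.9, 2.10]{FKM}.
\begin{enumerate}
\item The transversal equations describe the affine hull of $\CTP(d,n)$. The LOS inequalities define facets, and for $d\ge2$ so do the nonnegativity constraints.
\item If a system describes $\CTP(r,n)$ within $\TP(r,n)$, then its $\varphi$-lifting describes $\RP_\varphi(\B)$ within $\TP(\B)$. If $\varphi$ is injective on the span of the blocks, then $\RP_\varphi(\B)=\CTP(\B)$.
\end{enumerate}
\end{remark}

Thus a facet of $\CTP(d,n)$ determines its inequality up to positive scaling and addition of transversal equations. We call the facet \emph{nontrivial} if no nonnegativity constraint defines it. In that case, for all $i$ and $\omega$ some tight transversal has $\xi(i)=\omega$.

The polytope $\CTP(d,n)$ is invariant under three kinds of \emph{symmetries}: permuting the blocks, applying one automorphism of $G$ to all blocks, and \emph{shifting}, which translates block $i$ by $\sigma(i)$ for a sequence $\sigma$ with sum zero. Two inequalities are \emph{equivalent} if they agree up to symmetries, positive scaling, and addition of transversal equations. The LOS inequalities form one equivalence class.

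\begin{definition}
For $g:G\to\R$ let $L_g(\omega)\coloneqq\max_{\alpha\in G}\big(g(\alpha+\omega)-g(\alpha)\big)$.
\end{definition}

The function $L_g$ is nonnegative and subadditive, and $L_g(0)=0$. It does not change if $g$ is translated, negated, or increased by a constant. If $g(0)=0$, then $g\le L_g$, and $g=L_g$ holds exactly if $g$ is subadditive. The next lemma is in the spirit of Gomory's subadditive description of corner polyhedra~\cite{Gom}.

\begin{lemma}\label{lem:gauge}
If $(c,\beta)$ defines a nontrivial facet of $\CTP(d,n)$, then $L_{c^1}=\dots=L_{c^n}$.
\end{lemma}

\begin{proof}
Let $i\ne j$ and $\alpha,\omega\in G$, and take a tight $\xi$ with $\xi(i)=\alpha+\omega$. Adding $\omega$ to both $\xi(i)$ and $\xi(j)$ gives a cyclic transversal. Hence
\[
 c^i(\alpha+\omega)-c^i(\alpha)\le c^j(\xi(j)+\omega)-c^j(\xi(j))\le L_{c^j}(\omega).\qedhere
\]
\end{proof}

\begin{definition}
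The common function $f=L_{c^i}$ is the \emph{gauge} of the inequality. Block $i$ is \emph{regular} if $c^i$ is a translate of $f$ plus a constant, and \emph{exceptional} otherwise. The \emph{padding} of $(c,\beta)$ is the inequality $((c^1,\dots,c^n,f),\beta)$.
\end{definition}

Equivalent inequalities have the same number of exceptional blocks.

\begin{lemma}\label{lem:pad}
If $(c,\beta)$ defines a nontrivial facet of $\CTP(d,n)$, then its padding defines a nontrivial facet of $\CTP(d,n+1)$.
\end{lemma}

\begin{proof}
Validity follows from $c^1(\xi(1)+\xi(n+1))\le c^1(\xi(1))+f(\xi(n+1))$. For $\omega\ne0$ choose $\alpha$ with $c^1(\alpha+\omega)-c^1(\alpha)=f(\omega)$, and a tight transversal of length $n$ with $\xi(1)=\alpha+\omega$. Changing $\xi(1)$ to $\alpha$ and appending $\omega$ gives a tight transversal of length $n+1$. Together with the old tight transversals, extended by $0$, these raise the dimension of the face by $2^d-1$, as required. Every element of every block occurs in a tight transversal, so the facet is nontrivial.
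\end{proof}

\section{Inequalities for CTPs}\label{sec:ineq}

For $x\in\TP(d,n)$ we use the abbreviations
\[
 \delta\coloneqq x^1-x^2\qquad\text{and}\qquad w\coloneqq x^3+\dots+x^n .
\]

\begin{definition}
A \emph{transport inequality} is an inequality that is equivalent, for some $g:G\to\R$, to
\begin{equation}\tag{$T_g$}
 \ip g\delta\le\ip{L_g}w .
\end{equation}
\end{definition}

The name refers to Kantorovich duality. The inequality is valid for $\CTP(d,n)$, since every cyclic transversal has $g(\xi(1))-g(\xi(2))\le L_g\big(\sum_{k\ge3}\xi(k)\big)$ and $L_g$ is subadditive. Translating $g$ amounts to a shift, and negating $g$ amounts to swapping the first two blocks.

\begin{example}\label{ex:classes}
Let $H$ be a linear hyperplane of $G$.
\begin{enumerate}
\item For $g=\one_{G\setminus H}$ we have $L_g=g$, and $(T_g)$ is the LOS inequality with $I=\{1\}$.
\item Let $f_H$ take the value $0$ at $0$, the value $2$ on $H\setminus\{0\}$, and the value $1$ outside $H$. This function is subadditive, so $(T_{f_H})$ is the \emph{hyperplane inequality}
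\begin{equation}\tag{H}\label{eq:H}
 \ip{f_H}{x^1}\le\sum_{k=2}^n\ip{f_H}{x^k}.
\end{equation}
\item For $S\subseteq G$ we have $L_{\one_S}\le\one_{G\setminus\{0\}}$, with equality if $S$ is \emph{aperiodic}, that is, $S+\omega\ne S$ for all $\omega\ne0$. This gives the \emph{subset inequality}
\begin{equation}\tag{S}\label{eq:S}
 x^1(S)-x^2(S)\le\sum_{k=3}^n(1-x^k_0).
\end{equation}
If $d=3$ and $S$ is an affine basis, we call it a \emph{basis inequality}. The inequality in~\cite[Prop.~5.4]{FKM} is, for $d=3$, equivalent to this one.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop:facets}
The following inequalities define nontrivial facets of $\CTP(d,n)$.
\begin{enumerate}
\item The hyperplane inequalities, if $d\ge3$.
\item The subset inequalities for aperiodic sets $S$ with $S+S=\bar S+\bar S$, where $\bar S\coloneqq G\setminus S$. These include the basis inequalities.
\end{enumerate}
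\end{proposition}

\begin{proof}
In both cases all coefficient functions are non-constant, so the face is proper and, if it is a facet, nontrivial. Let $\sum_i\ip{c^i}{x^i}=\beta$ hold for all tight transversals. By adding transversal equations we arrange $c^i(0)=0$ for all $i$. The zero transversal is tight, so $\beta=0$. Below we list only the components of a transversal that may be non-zero.

1. The transversals with $\xi(1)=\xi(k)$ are tight, so $c^k=-c^1\eqqcolon h$ for all $k\ge2$. For distinct $a,b\notin H$ the transversal $(a+b,a,b)$ is tight, so $h(a)+h(b)=h(a+b)$. Given distinct $a,a'\notin H$, choose $b\notin H\cup\{a,a'\}$ and put $b'\coloneqq a+a'+b$. Then $h(a)+h(b)=h(a')+h(b')$ and $h(a)+h(b')=h(a')+h(b)$, whence $h(a)=h(a')$. Thus $h$ is a multiple of $f_H$.

2. The transversals with $\xi(1)=\xi(2)$ are tight, so $c^2=-c^1\eqqcolon h$. For $a\in S$, $b\in\bar S$, and $k\ge3$, the transversal with $\xi(1)=a$, $\xi(2)=b$, $\xi(k)=a+b$ is tight, so $c^k(a+b)=h(a)-h(b)$. Given $a,a'\in S$, choose $b,b'\in\bar S$ with $a+a'=b+b'$. Then $h(a)-h(b)=h(a')-h(b')$ and $h(a)-h(b')=h(a')-h(b)$, whence $h(a)=h(a')$. In the same way $h$ is constant on $\bar S$. By aperiodicity every $\omega\ne0$ lies in $S+\bar S$. So the equation is a combination of~\eqref{eq:S} and the transversal equations. Finally, an affine basis of $\F^3$ is aperiodic, and its complement is a translate of it.
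\end{proof}

\begin{corollary}\label{cor:many}
For all $n\ge3$, the facets of $\CTP(d,n)$ fall into at least $2^{2^d-O(d^2)}$ equivalence classes.
\end{corollary}

\begin{proof}
Choose $S$ uniformly at random. For $\omega\ne0$, the space $G$ splits into $2^{d-1}$ pairs $\{\alpha,\alpha+\omega\}$. With probability at least $1-3\cdot2^d(3/4)^{2^{d-1}}$, for every $\omega\ne0$ one such pair lies in $S$, one lies in $\bar S$, and one meets both sets. Then Proposition~\ref{prop:facets} applies. The coefficient functions of~\eqref{eq:S} are minimal on $S$, on $\bar S$, and on $\{0\}$, respectively. So if two such sets $S,S'$ give equivalent inequalities, then $S'$ is an affine image of $S$ or $\bar S$. There are at most $2^{d^2+d+1}$ of these.
\end{proof}

\section{Rank three block configurations}\label{sec:three}

In this section $G=\F^3$.

\begin{theorem}\label{thm:three}
For every $n\ge3$, the polytope $\CTP(3,n)$ consists of the points of $\TP(3,n)$ that satisfy all inequalities equivalent to a LOS inequality, a basis inequality, or a hyperplane inequality. All of these define facets.
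\end{theorem}

By Remark~\ref{rem:known} the theorem covers all configurations of rank three.

\begin{corollary}
Let $\B$ have length $n\ge3$ and rank at most three, and let $\varphi$ be a linear map to $\F^3$ that is injective on the span of the blocks. Then the $\varphi$-liftings of the inequalities in Theorem~\ref{thm:three} describe $\CTP(\B)$ within $\TP(\B)$.
\end{corollary}

Let $Q$ be the polytope defined by the system in the theorem. It contains $\CTP(3,n)$ and has the same symmetries. We show for each of the three classes that the corresponding face of $Q$ lies in $\CTP(3,n)$. This follows the idea of adjacency decomposition~\cite{CR}.

\begin{lemma}\label{lem:345}
Every $x\in Q$ satisfies $\delta(S)\le w(G\setminus\{0\})$ for all $S$ with $3\le|S|\le5$.
\end{lemma}

\begin{proof}
A set of size four is an affine plane or an affine basis, so the claim follows from a LOS inequality or is a basis inequality. If $|S|=3$, we may assume after a translation that $S=H\setminus\{r\}$ for a hyperplane $H$ and some $r\in H$. The functions $g_1=f_H(\cdot+r)$ and $g_2=-\one_{G\setminus H}$ satisfy $g_1+g_2=2\cdot\one_S$ and $L_{g_1}+L_{g_2}=2\cdot\one_{G\setminus\{0\}}$, so it suffices to add $(T_{g_1})$ and $(T_{g_2})$. For $|S|=5$, pass to the complement and swap the first two blocks.
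\end{proof}

\subsection{The faces of basis inequalities}

\begin{lemma}\label{lem:basis}
If $x\in Q$ satisfies a basis inequality with equality, then $x\in\CTP(3,n)$.
\end{lemma}

\begin{proof}
By symmetry, let the basis be $A=\{0,e_1,e_2,e_3\}$. With $s\coloneqq e_1+e_2+e_3$ we have $G\setminus A=A+s$, and the hypothesis is
\begin{equation}\label{eq:btight}
 \delta(A)=w(G\setminus\{0\}).
\end{equation}
For $a\in A$ put $u_a\coloneqq\delta_a$ and $v_a\coloneqq-\delta_{a+s}$, so that $u(A)=v(A)=w(G\setminus\{0\})$. For distinct $a,b\in A$ put $w_{ab}\coloneqq w_{a+b+s}$. The six pairs $\{a,b\}$ correspond bijectively to the elements $a+b+s$ of $G\setminus\{0,s\}$. We claim
\begin{align}
 u_a+v_a&\ge\sum_{b\ne a}w_{ab}&&(a\in A),\label{eq:b1}\\
 u(U)-v(U)&\le\sum_{a\in U,\ b\in A\setminus U}w_{ab}&&(U\subseteq A).\label{eq:b2}
\end{align}
Every permutation of $A$ extends to an affine map whose linear part fixes $s$, and thus comes from a symmetry. So it suffices to treat $a=0$ and the sets $U=\{0,e_1\}$, $\{0\}$, $A\setminus\{0\}$. Let $E$ be the set of vectors with exactly two ones, $H\coloneqq E\cup\{0\}$, and $O\coloneqq G\setminus H$. Note that $\sum_{b\ne0}w_{0b}=w(E)$.

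Subtracting the LOS inequality $\delta(O)\le w(O)$ from~\eqref{eq:btight} gives $\delta_0-\delta_s\ge w(E)$, which is~\eqref{eq:b1}. For $U=\{0,e_1\}$, inequality~\eqref{eq:b2} is the LOS inequality $\delta(P)\le w(G\setminus P)$ for the hyperplane $P=\{0,e_1,s,s+e_1\}$. Finally, the functions
\[
 2-f_H=\one_A+\one_{\{0,s\}}\qquad\text{and}\qquad f_H(\cdot+s)-1=\one_A-\one_{\{0,s\}}
\]
yield the hyperplane inequalities $\delta(A)\pm(\delta_0+\delta_s)\le w(G\setminus\{0\})+w(E)$. In view of~\eqref{eq:btight}, these are the two remaining cases of~\eqref{eq:b2}.

Condition~\eqref{eq:b2} is the cut condition of Gale's theorem~\cite{Gale}. It guarantees a flow $\psi_{ab}=-\psi_{ba}$ on the complete graph on $A$ with $|\psi_{ab}|\le w_{ab}$ and $\sum_{b\ne a}\psi_{ab}=u_a-v_a$. Put
\[
 \pi_{ab}\coloneqq\tfrac12(w_{ab}+\psi_{ab})\quad(a\ne b),\qquad
 \pi_{aa}\coloneqq\tfrac12\Big(u_a+v_a-\sum_{b\ne a}w_{ab}\Big).
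\]
This matrix is nonnegative by~\eqref{eq:b1}. It has row sums $u_a$, column sums $v_b$, and trace $w_s$, and $\pi_{ab}+\pi_{ba}=w_{ab}$ holds for $a\ne b$.

For $a,b\in A$, $\omega\coloneqq a+b+s$, and $k\ge3$, give the weight $\pi_{ab}x^k_\omega/w_\omega$ (or $0$ if $w_\omega=0$) to the cyclic transversal with $\xi(1)=a$, $\xi(2)=b+s$, $\xi(k)=\omega$, and zeros elsewhere. Give $(\alpha,\alpha,0,\dots,0)$ the weight $x^2_\alpha$ if $\alpha\in A$, and $x^1_\alpha$ otherwise. The weighted sum of the incidence vectors agrees with $x$ in the first two blocks, so the weights sum to one. It also agrees with $x$ in all coordinates $x^k_\omega$ with $\omega\ne0$. Hence it equals $x$.
\end{proof}

\subsection{The faces of hyperplane inequalities}

\begin{lemma}\label{lem:hyper}
If $x\in Q$ satisfies~\eqref{eq:H} with equality, then $x\in\CTP(3,n)$.
\end{lemma}

\begin{proof}
Put $O\coloneqq G\setminus H$, $W\coloneqq\sum_{k\ge2}x^k$, and $z\coloneqq W-x^1=w-\delta$. The hypothesis is
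\begin{equation}\label{eq:htight}
 \ip{f_H}z=2z(H\setminus\{0\})+z(O)=0 .
\end{equation}
For a pair $\{a,b\}\subseteq O$, the set $P_{ab}\coloneqq\{a,b\}\cup(H\setminus\{0,a+b\})$ is the complement of a hyperplane. So $y_{ab}\coloneqq\frac12z(P_{ab})$ is nonnegative by a LOS inequality. From~\eqref{eq:htight} we get
\begin{equation}\label{eq:deg}
 \sum_{b\ne a}y_{ab}=z_a\qquad\text{and}\qquad y_{ab}+y_{a'b'}=-z_{a+b}\quad\text{if }O=\{a,b,a',b'\}.
\end{equation}
For $U\subseteq O$, let $y[U]$ be the sum of $y_{ab}$ over the pairs in $U$. We claim
\begin{equation}\label{eq:yU}
 y[U]\le W(U)-x^k(U)\qquad(k\ge2,\ U\subseteq O).
\end{equation}
By symmetry let $k=2$, so that the right-hand side is $w(U)$. The case $|U|\le1$ is trivial.
\begin{itemize}
\item For $U=O$ we have $y[U]=\frac12(w(O)-\delta(O))$, and $-\delta(O)\le w(O)$ is a LOS inequality.
\item For $U=O\setminus\{a\}$ put $S\coloneqq\{a\}\cup(H\setminus\{0\})$. Then $y[U]=\frac12z(O)-z_a=-z(S)=\delta(S)-w(S)$. By Lemma~\ref{lem:345} this is at most $w(G\setminus\{0\})-w(S)=w(U)$.
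\item For $U=\{a,b\}$ put $g\coloneqq f_H-\one_{P_{ab}}$ and $H'\coloneqq\{0,a,b,a+b\}$. Then $g=2-f_{H'}(\cdot+a+b)$ and $L_g=f_{H'}=g+2\cdot\one_U$. By~\eqref{eq:htight} and the hyperplane inequality $(T_g)$, we obtain $2y_{ab}=\ip g\delta-\ip gw\le2w(U)$.
\end{itemize}

Consider the cyclic transversals with $\xi(1)=a+b$, $\xi(k)=a$, $\xi(l)=b$, and zeros elsewhere, for distinct $a,b\in O$ and distinct $k,l\ge2$. We want nonnegative weights on them such that those belonging to $\{a,b\}$ have total weight $y_{ab}$, and those with $\xi(k)=a$ have total weight $\lambda^k_a\le x^k_a$. By Farkas' lemma such weights exist if
\begin{equation}\label{eq:farkas}
 \sum_{k\ge2}\sum_{a\in O}c^k_ax^k_a\ge\sum_{\{a,b\}}y_{ab}\min_{k\ne l}(c^k_a+c^l_b)\qquad\text{for all }c\ge0 .
\end{equation}
Let $m_a$ be the smallest of $c^2_a,\dots,c^n_a$, attained in block $k(a)$, and let $m_a+\rho_a$ be the smallest of the others. The minimum in~\eqref{eq:farkas} equals $m_a+m_b$ if $k(a)\ne k(b)$, and $m_a+m_b+\min\{\rho_a,\rho_b\}$ otherwise. The left-hand side is at least
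\[
 \sum_am_aW_a+\sum_a\rho_a\big(W_a-x^{k(a)}_a\big).
\]
Since $W_a\ge z_a$, the first sum is at least $\sum y_{ab}(m_a+m_b)$ by~\eqref{eq:deg}. Now apply~\eqref{eq:yU} to $U=\{a:k(a)=k,\ \rho_a>\theta\}$, sum over $k$, and integrate over $\theta\ge0$. This shows that the second sum is at least the sum of $y_{ab}\min\{\rho_a,\rho_b\}$ over the pairs with $k(a)=k(b)$. Thus~\eqref{eq:farkas} holds.

Put $\lambda^k_\omega\coloneqq0$ for $\omega\in H$. For $k\ge2$ and $\omega\ne0$, give the weight $x^k_\omega-\lambda^k_\omega$ to the transversal with $\xi(1)=\xi(k)=\omega$ and zeros elsewhere. Give the weight $x^1_0$ to the zero transversal. By~\eqref{eq:deg} the weighted sum of all these incidence vectors agrees with $x$ in the first block, so the weights sum to one. By construction it agrees with $x$ in the other blocks as well.
\end{proof}

\subsection{The faces of LOS inequalities}

\begin{lemma}\label{lem:losface}
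If $x\in Q$ satisfies a LOS inequality with equality, then $x\in\CTP(3,n)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the face $F$ of $Q$ given by $x^1(H)+\sum_{k\ge2}x^k(G\setminus H)=1$, where $H=\{0,p,q,r\}$ is a hyperplane. Fix $t\notin H$, and define $u^i,v^i\in\R^H$ by
\[
 u^1_\omega\coloneqq x^1_{\omega+t},\quad v^1_\omega\coloneqq x^1_\omega,\qquad
 u^k_\omega\coloneqq x^k_\omega,\quad v^k_\omega\coloneqq x^k_{\omega+t}\quad(k\ge2).
\]
On $F$ we have
\begin{equation}\label{eq:mass}
 \sum_iv^i(H)=1\qquad\text{and}\qquad u^j(H)=\sum_{i\ne j}v^i(H)\quad(j\in[n]).
\end{equation}

\paragraph{Step 1: The dual problem.}
An \emph{$i$-solution} is a family $\zeta=(\zeta(j))_{j\ne i}$ of elements of $H$, and its \emph{target} is their sum. The vertices of $\CTP(3,n)$ in $F$ correspond to the solutions: an $i$-solution gives the point where $u^j$ is the unit vector at $\zeta(j)$ for $j\ne i$, the vector $v^i$ is the unit vector at the target, and everything else is zero.

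For $c\in(\R^H)^n$, the \emph{cost} of $\zeta$ is $\sum_{j\ne i}c^j(\zeta(j))$. Let $D^c_i(\omega)$ be the least cost of an $i$-solution with target $\omega$. Let $\Opt(c)$ be the set of \emph{optimal} solutions, those that attain this minimum for their own $i$ and target. Call $c$ \emph{good} if
\[
 \Phi(c)\coloneqq\sum_j\ip{c^j}{u^j}-\sum_i\ip{D^c_i}{v^i}\ge0\qquad\text{for all }x\in F .
\]
It suffices to prove that every $c$ is good. Indeed, if $\sum_j\ip{c^j}{u^j}+\sum_i\ip{b^i}{v^i}\ge\beta$ holds for the above vertices, then $b^i\ge\beta-D^c_i$. So on $F$ the left-hand side is at least $\Phi(c)+\beta$, by~\eqref{eq:mass}.

Three operations preserve goodness and $|\Opt(c)|$.
\begin{itemize}
\item Adding a constant to one $c^j$. This leaves $\Phi$ unchanged, by~\eqref{eq:mass}.
\item Permuting the blocks. Swapping $(u^1,v^1)$ with $(u^k,v^k)$ is a transposition followed by a shift by $t$ in these two blocks.
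\item Translating one $c^j$, say $c^1$, by $\tau\in H$. This translates $D^c_i$ by $\tau$ for $i\ne1$. The automorphism that fixes $H$ pointwise and maps $t$ to $t+\tau$ preserves $F$, and it translates exactly $u^1$ and the $v^i$ with $i\ne1$.
\end{itemize}

\paragraph{Step 2: Some good vectors.}
Let $\kappa_p\coloneqq\one_{\{q,r\}}$, define $\kappa_q$ and $\kappa_r$ analogously, and let $\mu\coloneqq\kappa_q+\kappa_r$. For any labeling of $p,q,r$, the following vectors $R$ are good. In the table, $j$ runs over $3,\dots,n$.
\[
\begin{array}{c|ccc|ccc}
 &R^1&R^2&R^j&D^R_1&D^R_2&D^R_j\\\hline
 \text{(a)}&\kappa_p&\kappa_p&\kappa_p&\kappa_p&\kappa_p&\kappa_p\\
 \text{(a$'$)}&1-\kappa_p&\kappa_p&\kappa_p&\kappa_p&1-\kappa_p&1-\kappa_p\\
 \text{(b)}&0&\kappa_p&\kappa_p&\kappa_p&0&0\\
 \text{(c)}&\kappa_p&\mu&\mu&\mu&\kappa_p&\kappa_p\\
 \text{(d)}&\one_A&\one_B&\one_{H\setminus\{0\}}&\one_B&\one_A&0
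\end{array}
\]
In (d), the sets $A,B\subseteq H\setminus\{0\}$ satisfy $(H\setminus A)+(H\setminus B)=H$, and their sizes differ by at most one.

Using~\eqref{eq:mass}, one checks that $\Phi(R)$ is the slack of an inequality valid for $Q$. For (a) it is the LOS inequality with $I=\{1\}$ and hyperplane $\{0,p,q+t,r+t\}$. For (c) it is~\eqref{eq:H} for $H'=\{0,p,t,p+t\}$, because $f_{H'}(\omega)=\mu(\omega)$ and $f_{H'}(\omega+t)=2-\kappa_p(\omega)$ for $\omega\in H$. For (d) it is the inequality of Lemma~\ref{lem:345} for $S=B\cup((H\setminus A)+t)$. Row (a$'$) arises from (a) by translating $R^1$. Row (b) is the average of (a) and (a$'$), up to adding a constant to $R^1$. Each of these vectors has a non-optimal solution.

\paragraph{Step 3: An extremal counterexample.}
Suppose that some $c$ is not good, and choose such a $c$ with $|\Opt(c)|$ as large as possible. Call a vector $R$ from Step~2 \emph{compatible} if $\Opt(c)\subseteq\Opt(R)$. The strategy is that of Lov\'asz' proof~\cite{Lov} of the matching polytope theorem.

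No $R$ is compatible. Otherwise, increase $\varepsilon$ from $0$ until a solution outside $\Opt(c)$ becomes optimal for $c-\varepsilon R$. This happens at a finite value, because $R$ has a non-optimal solution. Up to that point all solutions in $\Opt(c)$ stay optimal, so $\Phi(c-\varepsilon R)=\Phi(c)-\varepsilon\Phi(R)\le\Phi(c)$. Hence $c-\varepsilon R$ is not good and has more optimal solutions, a contradiction.

We may assume $c^j\ge0$ and $c^j(0)=0$ for all $j$, and we write $D_i$ for $D^c_i$. An \emph{entry} is a pair $(j,\omega)$ with $\omega\ne0$, and it is \emph{free} if $c^j(\omega)=0$. We identify a solution with the set of its entries. A \emph{path} is a solution with one entry, or with two entries whose elements are distinct.

Suppose that $R$ has type (a), (b), (c), or (d) and vanishes on all free entries. Then for compatibility it suffices to check the $c$-optimal paths of positive cost. Indeed, entries of an optimal solution whose elements sum to zero must be free, and they can be deleted without changing either cost. A solution of $c$-cost zero has $R$-cost zero and is thus $R$-optimal.

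\paragraph{Step 4: Finding a compatible vector.}
The free entries all have the same element, or they all lie in the same block, or two of them differ in both block and element.

\smallskip
\emph{Case 1: All free entries, if any, have the same element.} Let $(1,p)$ be a cheapest entry. Then all entries with element $q$ or $r$ have positive cost. Since (a) is not compatible, some optimal path has the form $\{(j_0,q),(k_0,r)\}$. It costs more than $(1,p)$, so it is a $1$-solution. Therefore $j_0,k_0\ne1$, and
\begin{equation}\label{eq:case1}
 c^j(p)\ge c^{j_0}(q)+c^{k_0}(r)>c^1(p)\qquad\text{for all }j\ge2 .
\end{equation}
We show that (c) is compatible. It vanishes on the free entries. For target $p$, all paths that are $1$-solutions have $R$-cost $2$, and for $i\ne1$ the only $c$-optimal path is $\{(1,p)\}$. For target $q$, the only paths whose $R$-cost is not $1$ are $\{(j,p),(k,r)\}$ with $j\ne1$. By~\eqref{eq:case1} such a path is more expensive than both $\{(j_0,q)\}$ and $\{(1,p),(k_0,r)\}$. These two paths use disjoint sets of blocks, so for every $i$ one of them is an $i$-solution. Hence the path is not $c$-optimal. Target $r$ is symmetric.

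\smallskip
\emph{Case 2: There are at least two free entries, and all of them lie in block $1$.} Translate $c^1$ so that it vanishes on $H\setminus\{0\}$; now $c^1(0)$ may be positive. Let $p$ be the element of a cheapest entry in the blocks $2,\dots,n$. We show directly that (a$'$) is compatible.

An optimal $1$-solution is empty or a path, and it is not of the form $\{(j,q),(k,r)\}$. So its $R$-cost is the value of $\kappa_p$ at its target. Now let $i\ne1$. For a target $\omega\ne0$, the only optimal $i$-solution is $\{(1,\omega)\}$, of $R$-cost $1-\kappa_p(\omega)$. For target $0$, a solution with an entry $(j,\omega)$ and a further entry outside block $1$, where $j\ne1$, costs more than $\{(1,\omega),(j,\omega)\}$. So the optimal ones are empty or of the latter form, and they have $R$-cost $1$.

\smallskip
\emph{Case 3: The entries $(1,p)$ and $(2,q)$ are free.} Then $D_i=0$ for $i\ge3$. As $c$ is not good, we may assume by symmetry that $D_1\ne0$. So the free entries outside block $1$ all have element $q$, or they all lie in block $2$.

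Let (b$_q$) denote (b) with $\kappa_q$ in place of $\kappa_p$. An optimal $1$-solution of positive cost has target $p$ or $r$. If it is a path, it has exactly one element in $\{p,r\}$ and is therefore optimal for (b$_q$). Hence (b$_q$) is compatible if the following holds:
\begin{equation}\tag{$*$}
 \parbox{0.8\textwidth}{No entry $(k,p)$ or $(k,r)$ with $k\ge2$ is free, and no such entry occurs in an optimal $2$-solution.}
\end{equation}
In particular, if $D_2=0$, then the free entries outside block $1$ do not all have element $q$. They thus lie in block $2$, and there are exactly two of them. If $D_2\ne0$, then a free entry in a block $j\ge3$ would need to have both element $q$ and element $p$. In either case, the blocks $j\ge3$ have no free entries.

Let $B\coloneqq\{\omega:c^2(\omega)>0\}$. Let $A\coloneqq\{\omega:c^1(\omega)>0\}$ if $D_2\ne0$, and $A\coloneqq\varnothing$ otherwise. Then $|A|,|B|\in\{1,2\}$, or $(|A|,|B|)=(0,1)$. So these sets are admissible in (d), and that vector $R$ vanishes on the free entries.

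Since $R$ is not compatible, some optimal path of positive cost has $R$-cost $2$. It is a $1$-solution or, only if $D_2\ne0$, a $2$-solution. By symmetry assume the former. Its target $\omega$ lies in $B$, so its elements are $q$ and $\omega'\coloneqq\omega+q$. It uses block $2$, since otherwise moving $q$ to block $2$ would make it cheaper. As its $R$-cost is $2$, it equals $\{(2,\omega'),(j,q)\}$ with $j\ge3$ and $\omega'\in B$. Thus $B=\{p,r\}$. Comparing the path with $\{(k,\omega)\}$ and $\{(2,q),(k,\omega')\}$ gives
\[
 c^j(q)<\min\{c^k(p),c^k(r)\}\qquad\text{for all }k\ge3 .
\]
The paths $\{(1,p)\}$, $\{(j,q)\}$, and $\{(1,p),(j,q)\}$ show $D_2\le c^j(q)$. Hence $(*)$ holds, and (b$_q$) is compatible.

\smallskip
In every case we have contradicted Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $x$ be a vertex of $Q$. If $x$ satisfies an inequality from one of the three classes with equality, then $x\in\CTP(3,n)$ by symmetry and Lemmas~\ref{lem:basis}, \ref{lem:hyper}, and~\ref{lem:losface}. Otherwise $x$ is a vertex of $\TP(3,n)$, so it is the incidence vector of a transversal $\xi$. If $\xi$ were not cyclic, then $I=\{i:\eta^T\xi(i)=1\}$ would be odd for some $\eta$, and $x$ would violate~\eqref{eq:los}. Thus $Q=\CTP(3,n)$. The statement on facets follows from Remark~\ref{rem:known} and Proposition~\ref{prop:facets}.
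\end{proof}

\begin{corollary}
For $n\ge3$, the polytope $\CTP(3,n)$ has exactly $8n+7\cdot2^{n-1}+7\binom{n+1}2\,8^{n-1}$ facets.
\end{corollary}

\begin{proof}
There are $8n$ nonnegativity constraints and $7\cdot2^{n-1}$ LOS inequalities. A hyperplane facet is specified by a hyperplane, a distinguished block, and a shift, which gives $7n\,8^{n-1}$ choices. A basis facet is specified by two blocks, one of the $56$ affine bases in the first of them, and one element in each of the other $n-2$ blocks. This gives $\binom n2\,56\cdot8^{n-2}$ choices. Different choices lead to different sets of minimizers of the coefficient functions, and hence to different facets.
\end{proof}

For $n=3$ and $n=4$ the formula yields $2740$ and $35928$.

\section{Block configurations of arbitrary rank}\label{sec:all}

By Corollary~\ref{cor:many}, no short list of classes can serve for all ranks. For each fixed rank, however, a finite list serves for all lengths, and we can determine the exact length at which it becomes complete.

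\begin{theorem}\label{thm:all}
Let $d\ge3$ and $n\ge m\coloneqq2^{d-1}-1$. An inequality defines a nontrivial facet of $\CTP(d,n)$ if and only if it is equivalent to the $(n-m)$-fold padding of an inequality that defines a nontrivial facet of $\CTP(d,m)$. The statement fails for every smaller value $m\ge3$.
\end{theorem}

Together with Remark~\ref{rem:known}, a description of $\CTP(d,m)$ thus yields one for every block configuration of rank at most $d$. Shorter configurations can first be extended by blocks $\{0\}$.

We use the following \emph{normal form} of an inequality $(c,\beta)$ that defines a nontrivial facet. Subtract a constant from each $c^i$ and translate each block separately, so that
\[
 c^i\ge0\qquad\text{and}\qquad c^i(0)=0\qquad(i\in[n]).
\]
The cyclic transversals then become the sequences with some fixed sum $t$. As the facet is nontrivial, we have $\beta>0$, and hence $t\ne0$. As before, an \emph{entry} is a pair $(i,\omega)$ with $\omega\ne0$, and its cost is $c^i(\omega)$. A \emph{selection} is a set of entries in distinct blocks, and its sum is the sum of its elements. Every selection with sum $t$ costs at least $\beta$. We call it \emph{tight} if it costs exactly $\beta$.

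\begin{remark}\label{rem:normal}
In normal form, with gauge $f$, the following hold.
\begin{enumerate}
\item We have $c^i\le f$. Block $i$ is regular if and only if $c^i=f$, that is, if and only if $c^i$ is subadditive.
\item Every entry lies in a tight selection. In particular, $c^i(t)=\beta$ for all $i$.
\item Up to scaling, $(c,\beta)$ is the only pair $(c',\beta')$ such that $c'^{\,i}(0)=0$ for all $i$ and all tight selections have $c'$-cost $\beta'$. Conversely, this property implies that a valid inequality with $\beta>0$ defines a facet.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:few}
An inequality that defines a nontrivial facet of $\CTP(d,n)$ has at most $2^{d-1}-1$ exceptional blocks.
\end{lemma}

\begin{proof}
We work in normal form and view entries as edges between blocks and non-zero elements. Let $K$ be the set of exceptional blocks, and call an edge \emph{cheap} if it costs less than $\beta/2$. Among the matchings of cheap edges at blocks of $K$, choose $M$ of maximum cardinality and, subject to that, of minimum cost. No edge of $M$ has element $t$, and no two have elements that sum to $t$. So $|M|\le(2^d-2)/2$, and it suffices to show that $M$ covers $K$.

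Suppose that $k\in K$ is not covered. There are $\alpha,\alpha'$ with $c^k(\alpha)+c^k(\alpha')<c^k(\alpha+\alpha')$. Take a tight selection containing $(k,\alpha+\alpha')$, and replace this entry by $(k,\alpha)$ and $(k,\alpha')$. We obtain an edge set $V$ with sum $t$ and cost less than $\beta$, which has two edges at $k$ and at most one at every other block. If two edges of $V$ have the same element, delete both. The result still has sum $t$ and cost less than $\beta$, so it is not a selection and retains both edges at $k$. We may thus assume that the elements of $V$ are distinct.

Start at $k$ along either of its two edges, and follow edges of $V\setminus M$ and $M\setminus V$ alternately as long as possible. Blocks are entered only through edges of $M$, so we never return to $k$. This gives two edge-disjoint paths. At most one edge of $V$ is not cheap, so one of the paths, $P$, consists of cheap edges. All its blocks lie in $K$.

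If $P$ ends in an element, then $M\triangle P$ is a larger matching, which is impossible. So $P$ ends in a block that $V$ does not meet. Then $M\triangle P$ is a matching of the same size as $M$, and therefore $P\cap M$ costs no more than $P\cap V$. Consequently, $V\triangle P$ is a selection with the same elements as $V$ and cost less than $\beta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $d\ge3$ and $n\ge2d$. If an inequality defines a nontrivial facet of $\CTP(d,n)$ and has a regular block, then it is equivalent to the padding of an inequality that defines a nontrivial facet of $\CTP(d,n-1)$.
\end{lemma}

\begin{proof}
After passing to an equivalent inequality we have $c^n=f$, and we can reach normal form without translating block $n$. Deleting block $n$ leaves a valid inequality. Each of its coefficient functions is non-constant and has $L_{c^i}=f$. It remains to show that it defines a facet.

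Let $c'^{\,1},\dots,c'^{\,n-1}$ vanish at $0$ and give the cost $\beta'$ to all tight selections that avoid block $n$. We will define $c'^{\,n}$ so that the same holds for all tight selections. Then $(c',\beta')$ is a multiple of $(c,\beta)$, and Remark~\ref{rem:normal} finishes the proof.

A \emph{null circuit} is a selection of cost zero whose elements form a minimal non-empty family with sum zero. It has at most $d+1$ entries. Every tight selection is a disjoint union of null circuits and an \emph{independent} tight selection, one with linearly independent elements. So we need $c'$-cost $0$ for the former and $\beta'$ for the latter.

Let $Z$ be a null circuit that avoids block $n$. Since $n-1\ge d+2$, it avoids some block $j<n$. Both $\{(j,t)\}$ and $Z\cup\{(j,t)\}$ are tight, so $c'(Z)=0$. It remains to handle the selections that contain an entry $(n,\omega)$.

If $f(\omega)=0$, then $\{(j,\omega),(l,\omega)\}$ is a null circuit for all distinct $j,l<n$. As $n-1\ge3$, this forces $c'^{\,j}(\omega)=0$ for all $j<n$. Put $c'^{\,n}(\omega)\coloneqq0$. In a null circuit or independent tight selection containing $(n,\omega)$, we can move $\omega$ to an unused block $j<n$ without changing either cost. So its $c'$-cost is as required.

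If $f(\omega)>0$, then $(n,\omega)$ lies in no null circuit, and hence in some independent tight selection $P\cup\{(n,\omega)\}$. Let $P'\cup\{(n,\omega)\}$ be another one. We have $|P|+|P'|\le2d-2<n-1$, so both $P$ and $P'$ avoid some block $j<n$. Because of $c^j\le f$, the selections $P\cup\{(j,\omega)\}$ and $P'\cup\{(j,\omega)\}$ are tight. Thus $c'(P)=c'(P')$, and we put $c'^{\,n}(\omega)\coloneqq\beta'-c'(P)$.
\end{proof}

The bound in Lemma~\ref{lem:few} is attained from rank four on.

\begin{proposition}\label{prop:sharp}
For $d\ge4$, the polytope $\CTP(d,2^{d-1}-1)$ has a nontrivial facet all of whose blocks are exceptional.
\end{proposition}

\begin{proof}
We give the inequality in normal form. Fix $t\ne0$, and index the blocks by the $2^{d-1}-1$ \emph{classes} $C=\{\alpha,\alpha+t\}$ with $\alpha\notin\{0,t\}$. Let $\beta\coloneqq3$ and
\[
 c^C(0)\coloneqq0,\qquad c^C(t)\coloneqq3,\qquad c^C(\omega)\coloneqq1\ \ (\omega\in C),\qquad c^C(\omega)\coloneqq2\ \ \text{otherwise}.
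\]
Selections with sum $t$ and one, two, or more entries cost at least $3$, $1+2$, and $1+1+1$, respectively. So the inequality is valid.

Let $(c',\beta')$ be as in Remark~\ref{rem:normal}. After subtracting a multiple of $(c,\beta)$ we have $\beta'=0$, and we must show $c'=0$. For $\alpha\in C$ put $h(\alpha)\coloneqq c'^{\,C}(\alpha)$. The tight selections with one or two entries give $c'^{\,C}(t)=0$, and $c'^{\,C}(\omega)=-h(\omega+t)$ for $\omega\notin C\cup\{0,t\}$. So it suffices to show $h=0$.

If $\alpha,\alpha'$ lie in distinct classes, then $\alpha''\coloneqq\alpha+\alpha'+t$ lies in a third class, and therefore
\[
 h(\alpha)+h(\alpha')+h(\alpha'')=0 .
\]
Comparing this with the triple $(\alpha+t,\alpha'+t,\alpha'')$ shows that $\Delta(\alpha)\coloneqq h(\alpha)-h(\alpha+t)$ satisfies $\Delta(\alpha)=-\Delta(\alpha')$. Using three classes we get $\Delta=0$. Thus $h$ is a function on the points of the projective space of $G/\{0,t\}$ that sums to zero on every line. Each point $C$ lies on $\ell=2^{d-2}-1\ge3$ lines, and summing over them gives $(\ell-1)h(C)+\sum_{C'}h(C')=0$. Hence $h$ is constant, and so it is zero.

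The facet is nontrivial, since all coefficient functions are non-constant. None of them is subadditive, because $c^C(t)>c^C(\alpha)+c^C(\alpha+t)$ for $\alpha\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:pad} gives sufficiency. For $d=3$ we have $m=3$, and necessity follows from Theorem~\ref{thm:three}, since $(T_g)$ in length $n$ is an iterated padding of $(T_g)$ in length three.

Let $d\ge4$ and $n>m$. By Lemma~\ref{lem:few} there is a regular block, and we have $n\ge2^{d-1}\ge2d$. So Lemma~\ref{lem:delete} applies, and necessity follows by induction on $n$, as equivalent inequalities have equivalent paddings. Finally, padding creates no exceptional blocks. So the facet of Proposition~\ref{prop:sharp} and its paddings do not arise from any smaller length.
\end{proof}

A transport inequality that defines a nontrivial facet has at most two exceptional blocks. Hence Proposition~\ref{prop:sharp}, Theorem~\ref{thm:three}, and the known results for $d\le2$ give the following.

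\begin{corollary}
The transport inequalities describe $\CTP(d,n)$ within $\TP(d,n)$ for all $n\ge3$ if and only if $d\le3$.
\end{corollary}

\section{Rank relaxations}\label{sec:relax}

Following~\cite[Sec.~7]{FKM}, let $\RP_r(\B)$ be the intersection of the relaxations $\RP_\varphi(\B)$ over all linear maps $\varphi:\F^d\to\F^r$. We write $\RP_r(d,n)$ if $\B$ is full. The \emph{CT-rank} of a valid inequality is the least $r$ such that it holds on $\RP_r(\B)$. It is shown in~\cite{FKM} that $\RP_1(\B)=\RP_2(\B)$ is described by the LOS inequalities, and that $\RP_3$ can be smaller. Theorem~\ref{thm:three} and Remark~\ref{rem:known} determine that next level.

\begin{corollary}
For every block configuration $\B$ in $\F^d$ of length $n\ge3$, the relaxation $\RP_3(\B)$ is described within $\TP(\B)$ by the $\varphi$-liftings of the inequalities in Theorem~\ref{thm:three}, for all linear maps $\varphi:\F^d\to\F^3$.
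\end{corollary}

For full polytopes, the CT-rank of a facet can be read off from its gauge.

\begin{proposition}\label{prop:ctrank}
If $(c,\beta)$ defines a nontrivial facet of $\CTP(d,n)$ with gauge $f$, then its CT-rank is the codimension of the subspace $U=\{\omega:f(\omega)=0\}$.
\end{proposition}

\begin{proof}
The subspace $U$ consists of the periods of any $c^i$. Let $\varphi$ be the quotient map to $G/U$. Every cyclic transversal of the quotient is the image of a cyclic transversal, so $(c,\beta)$ is the $\varphi$-lifting of a valid inequality. This gives the upper bound.

Conversely, suppose that $(c,\beta)$ holds on $\RP_r(d,n)$. This polytope contains $\CTP(d,n)$ and has the same affine hull, so $(c,\beta)$ defines one of its facets. Up to scaling and transversal equations, it is therefore a $\varphi$-lifting for some $\varphi:\F^d\to\F^r$. Hence $\ker\varphi\subseteq U$.
\end{proof}

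\begin{corollary}
For all $d\ge3$ and $n\ge3$ we have
\[
 \RP_2(d,n)\supsetneq\RP_3(d,n)\supsetneq\dots\supsetneq\RP_d(d,n)=\CTP(d,n).
\]
\end{corollary}

\begin{proof}
Let $3\le r\le d$. The hyperplane inequality for $\CTP(r,n)$ has a gauge that vanishes only at $0$. So $\RP_{r-1}(r,n)\ne\RP_r(r,n)$ by Propositions~\ref{prop:facets} and~\ref{prop:ctrank}. Now regard $\F^r$ as a subspace of $\F^d$. Every linear map on $\F^r$ extends to $\F^d$. Hence, for each $s$, setting $x^i_\omega=0$ for all $\omega\notin\F^r$ turns $\RP_s(d,n)$ into $\RP_s(r,n)$, and the claim follows.
\end{proof}

\section{Conclusions}

The facets of full cyclic transversal polytopes are now known up to rank three, and in each higher rank $d$ they are determined by one polytope, of length $2^{d-1}-1$.

We have not obtained an explicit list for any rank $d\ge4$. Such a list must go beyond transport inequalities, and its number of classes is at least doubly exponential in $d$. The first open case is the enumeration of the facets of $\CTP(4,7)$, which would settle rank four for all lengths.

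It would also be interesting to extend Theorem~\ref{thm:all} to other finite abelian groups, with a view to the question in~\cite{MRV} and the conjectures in~\cite{RH}. Our proof of the sharp bound uses that two equal elements cancel, so the optimal length may be different there.

\end{document}
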